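# Abundance for pairs with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a normal complex projective variety and $\Delta$ an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier and nef. With no restriction on the dimension or the singularities, we prove that $K_X+\Delta$ is semiample if and only if its restriction to the non-log-canonical scheme is semiample. In particular, abundance holds whenever the non-log-canonical points are isolated. The proof takes as input the non-vanishing theorem for smooth varieties.

## 1. Introduction

We work over $\mathbb C$. A *pair* $(X,\Delta)$ is a normal projective variety with an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. The coefficients of $\Delta$ may exceed $1$.

For a prime divisor $F$ over $X$, let $b_F$ be minus its discrepancy. The *non-lc scheme* $Z(X,\Delta)\subset X$ is defined by the ideal
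$$\{g\in\mathcal O_X:\ \operatorname{ord}_F g\ge b_F-1\ \text{ for all }F\}.$$
This is the maximal non-lc ideal of [FST]. The support of $Z(X,\Delta)$ is the locus where the pair is not log canonical (lc). It is a closed subscheme of the scheme $\operatorname{Nlc}(X,\Delta)$ used in [Fuj11, Has25].

**Theorem A.** *Let $(X,\Delta)$ be a pair with $K_X+\Delta$ nef. Then $K_X+\Delta$ is semiample if and only if its restriction to $Z(X,\Delta)$ is semiample.*

**Corollary B.** *If $K_X+\Delta$ is nef and $(X,\Delta)$ is lc outside finitely many points, then $K_X+\Delta$ is semiample. More generally, this holds if $K_X+\Delta$ is nef on $X$ and ample on the reduced non-lc locus.*

**Corollary C.** *Let $(X,B)$ be an lc pair with $K_X+B\sim_{\mathbb Q}0$, and let $D\ge0$ be a nef $\mathbb Q$-Cartier divisor. Let $W$ be the reduced union of the lc centres contained in $\operatorname{Supp}D$. Then $D$ is semiample if and only if $D|_W$ is.*

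Section 7 shows that the scheme structure in Theorem A is needed. It also shows that "finitely many points" in Corollary B cannot be replaced by "a curve", even for Gorenstein threefolds with $\Delta=0$.

### The non-vanishing input

In dimension $n$ we use the following statement.

> $(\mathrm{NV}_n)$ A smooth projective variety of dimension at most $n$ with pseudo-effective canonical divisor has Kodaira dimension at least $0$.

For $n\le3$ this is classical, by Mori's program and [Miy88]. For all $n$ it is proved in the recent preprint [O1]. All other results we use are published. A reader who prefers not to rely on [O1] should read our results in dimension $n\ge4$ as consequences of $(\mathrm{NV}_n)$. If $\kappa(K_X+\Delta)\ge0$, then $(\mathrm{NV}_{n-1})$ suffices.

### Previous results

* For lc pairs, abundance is proved in [KMM] in dimension three and in [O1] in all dimensions. For the step that follows non-vanishing, see also [O2] and [CP]. This is the case $Z(X,\Delta)=\emptyset$ of Theorem A, and our proof does not assume it.
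* For arbitrary singularities, Ambro [Amb03] and Fujino [Fuj11] proved a basepoint-free theorem, and Hashizume [Has25] constructed good minimal models. These results assume freeness or semiampleness on $\operatorname{Nlc}(X,\Delta)$ and concern $K_X+\Delta+A$ with $A$ **ample**.
* Without an ample summand, abundance beyond lc pairs was, to my knowledge, known only for surfaces. See [Fuj12, Tan14] for $\mathbb Q$-factorial log surfaces and Enokizono–Moriyama [EM] for all log surfaces.

A log surface has only finitely many non-lc points. So Corollary B extends to all dimensions the theorem of [EM] for complex projective surfaces with rational boundary. We do not treat the relative, real-coefficient or positive-characteristic cases of [EM].

### Method

We first find $0\le D\sim_{\mathbb Q}K_X+\Delta$ (Section 6). We then propagate semiampleness through the growing schemes $Z(X,\Delta+cD)$ until an injectivity theorem lifts sections to $X$ (Section 7). Infinitesimal neighbourhoods were used in this way by Miyaoka and Kawamata for threefolds, and again in [O1, O2].

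As $c$ grows, the scheme thickens and acquires new lc centres.

* Section 3 handles thickening by taking a fractional power of a general section. This idea comes from Levine's work on plurigenera [Lev83].
* Section 5 adds the new centres by adapting Fujino's admissible sections [Fuj00].
* That method needs finiteness of pluricanonical representations [FG14], which fails for non-lc pairs such as $(\mathbb P^1,3\cdot\infty)$. Section 4 proves a replacement.

## 2. Preliminaries

Write $L=K_X+\Delta$. We use the same letter for a line bundle and its pull-backs. A birational map of pairs is *crepant* if it preserves all the numbers $b_F$.

A *log resolution* is a projective birational morphism $\rho:Y\to X$, with $Y$ smooth, such that the crepant pull-back $\Delta_Y=\sum b_iD_i$ has simple normal crossing (snc) support. Put
$$\lfloor\Delta_Y\rfloor=N-E,\qquad P=\sum_{b_i>1}(\lceil b_i\rceil-1)D_i,\qquad \Theta=\Delta_Y+E-P,$$
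where $N,E\ge0$ have no common component. Then $E$ is exceptional and $\Theta$ has coefficients in $[0,1]$. Moreover,
$$\operatorname{Supp}P\subset\operatorname{Supp}\Theta,\qquad \lfloor\Theta\rfloor=N-P.$$

Since $(Y,\sum D_i)$ is lc, every $F$ satisfies
$$b_F-1\le\sum_{b_i>1}(b_i-1)\operatorname{ord}_FD_i.\tag{2.1}$$
Hence the ideal of $Z(X,\Delta)$ is $\rho_*\mathcal O_Y(-P)$.

We quote five results. In (I) and (T), $Y$ is smooth and projective, and $C$ is an snc $\mathbb Q$-divisor with coefficients in $[0,1]$.

**(I) Injectivity** [Amb14]. If $M\sim_{\mathbb Q}K_Y+C$ is Cartier and $P'\ge0$ is an integral divisor supported in $\operatorname{Supp}C$, then $H^q(M)\to H^q(M+P')$ is injective.

**(T) Torsion-freeness** [Fuj11, Theorem 6.3]. Let $g:Y\to V$ be a morphism, and let $M$ be Cartier with $M-(K_Y+C)$ $g$-semiample. The support of a nonzero local section of $R^qg_*\mathcal O_Y(M)$ contains the generic point of $g(Y)$ or of the image of a stratum of $\lfloor C\rfloor$.

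**(D) Dlt models** [FS, §2.4]. Every pair has a projective crepant birational modification $(X,B+G)$ such that $X$ is $\mathbb Q$-factorial, $(X,B)$ is dlt, $G\ge0$ and $\operatorname{Supp}G\subset\lfloor B\rfloor$.

**(C) Connectedness** [FS, Theorem 1.1]. Let $f:X\to V$ be a contraction with $K_X+\Delta\sim_{\mathbb Q,f}0$. If a fibre meets the non-lc locus, then its intersection with the non-klt locus is connected.

**(S) Sources** [Kol, items 8, 10, 14, 19, 20]. Let $(S,B)$ and $(S',B')$ be quasi-projective dlt pairs with projective contractions onto $V$. Assume that $m(K_S+B)$ and $m(K_{S'}+B')$ are pulled back from line bundles on $V$, with $m$ even. Let $\varphi:S\dashrightarrow S'$ be crepant birational over $V$.

Then the lc centres of the two pairs have the same images in $V$. Let $T\subset S$ and $T'\subset S'$ be minimal among the lc centres with a given image. There is a birational map $\psi:T\dashrightarrow T'$ over $V$ such that
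$$\psi^*(s|_{T'})=(\varphi^*s)|_T\tag{2.2}$$
for all sections $s$ of multiples of $m(K_{S'}+B')$. Here restriction means Poincaré residue.

If $T$ dominates $V$, then the Stein factorization of $T\to V$ is Galois over $V$. Its Galois group is induced by self-maps of $T$ satisfying (2.2) for $\varphi=\mathrm{id}$.

We also use one elementary fact.

**(G) Gluing.** Suppose finitely many closed subschemes of a smooth variety are locally defined by monomial ideals in a common coordinate system. Sections of a line bundle on them that agree on pairwise scheme-theoretic intersections glue to a section on the union. This holds because monomial ideals form a distributive lattice.

For a divisor $0\le Q\le N$, let $Z_Q\subset X$ be defined by $\rho_*\mathcal O_Y(-Q)$. Then
$$\mathcal O_{Z_Q}\subset\rho_*\mathcal O_Q\subset\rho_*\mathcal O_Q(E).$$
Say that $Q$ *descends* if $\mathcal O_X\to\rho_*\mathcal O_Q(E)$ is surjective. In that case
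$$H^0(Z_Q,M)=H^0(Q,M)=H^0(Q,M(E))$$
for every line bundle $M$ on $X$. In particular, $M$ is semiample on $Z_Q$ if and only if it is semiample on $Q$.

**Lemma 2.1.**

1. *If $M$ is Cartier on $X$ and $M-L$ is semiample, then $H^0(X,M)\to H^0(P,M(E))$ is surjective.*
2. *Let $f:X\to V$ be a contraction with $L\sim_{\mathbb Q,f}0$, and put $g=f\rho$. Then $R^1g_*\mathcal O_Y(E-N)$ is torsion-free. Write $N=Q+\Sigma$, where $\Sigma$ is a sum of components with $b_i=1$. If $g(Q)\ne V$ and no stratum of $\Sigma$ maps into $g(Q)$, then $\mathcal O_V\to g_*\mathcal O_Q(E)$ is surjective.*
3. *Both $P$ and $N$ descend.*

*Proof.* (1) For a general effective $A\sim_{\mathbb Q}\rho^*(M-L)$ we have $M+E-P\sim_{\mathbb Q}K_Y+\Theta+A$. By (I), $H^1(M+E-P)\to H^1(M+E)$ is injective. Also $H^0(Y,M+E)=H^0(X,M)$.

(2) We have $E-Q\sim_{\mathbb Q,g}K_Y+\{\Delta_Y\}+\Sigma$. For $\Sigma=0$, (T) gives the first assertion. Under the hypotheses of the second, (T) shows that the connecting map $g_*\mathcal O_Q(E)\to R^1g_*\mathcal O_Y(E-Q)$ is zero.

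(3) Apply (1) to sufficiently ample $M$, and apply (2) with $f=\mathrm{id}$ and $\Sigma=0$. ∎

Thus the hypothesis of Theorem A says that $L$ is semiample on $P$. The scheme $Z_N$ is defined by the multiplier ideal. So semiampleness on $P$, and semiampleness on $N$, are both independent of the log resolution.

## 3. Lifting sections to thickenings

We first record a standard Hodge-theoretic statement, in the spirit of [EV].

**Lemma 3.1.** *Let $\Sigma$ be a reduced snc divisor in a smooth projective variety. Let $\Gamma=\sum\gamma_j\Gamma_j$, with rational $0<\gamma_j\le1$, where the $\Gamma_j$ are Cartier divisors on $\Sigma$. Assume that local equations of the $\Gamma_j$ and of the components of $\Sigma$ form part of a coordinate system.*

*Let $\mathcal H$ be a line bundle on $\Sigma$, and let $\sigma\in H^0(\mathcal H^k)$ have divisor $k\Gamma$. On $\Sigma^\circ=\Sigma\setminus\operatorname{Supp}\Gamma$, let $\mathbb W\subset\mathcal H^{-1}$ be the local system spanned by the analytic sections $w$ with $w^k\sigma=1$. Then*
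$$H^q_c(\Sigma^\circ,\mathbb W)\to H^q(\Sigma,\mathcal H^{-1})$$
*is surjective for all $q$.*

*Proof.* Let
$$\widetilde\Sigma=\operatorname{Spec}\bigoplus_{i=0}^{k-1}\mathcal H^{-i}(\lfloor i\Gamma\rfloor)$$
be the cyclic cover defined by $\sigma$, and let $\partial$ be the reduced preimage of $\operatorname{Supp}\Gamma$. Locally analytically, $\widetilde\Sigma$ and $\partial$ are unions of orbit closures in a normal toric variety. They are therefore Du Bois [KK]. By [Kov, §4], the map
$$H^q_c(\widetilde\Sigma\setminus\partial,\mathbb C)\to H^q(\widetilde\Sigma,\mathcal I_\partial)$$
is surjective.

Take the $\mu_k$-eigenspace corresponding to $i=1$. On the left the eigensheaf is $\mathbb W$. On the right it consists of the meromorphic sections of $\mathcal H^{-1}$ of order greater than $-\gamma_j$ along each $\Gamma_j$. This is $\mathcal H^{-1}$, because $0<\gamma_j\le1$. ∎

Now use the notation of Section 2. Write $P\vee\Sigma$ for the coefficientwise maximum of two divisors.

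**Proposition 3.2.** *Let $M$ be a line bundle on $X$ with $L\sim_{\mathbb Q}\lambda M$, where $0<\lambda<1$ is rational. Let $\Sigma\le\lfloor\Theta\rfloor$ be a reduced divisor, and assume that $M$ is globally generated on $P\vee\Sigma$. Then for every $s\in H^0(P\vee\Sigma,M)$, the section $s|_P$ lifts to $H^0(P+\Sigma,M(E))$.*

*Proof.* Put $n=\dim Y$ and $\mathcal H=M(E-P-\Sigma)\otimes\omega_Y^{-1}$. The exact sequence
$$0\to\omega_\Sigma\otimes\mathcal H\to M(E)|_{P+\Sigma}\to M(E)|_P\to0$$
gives an obstruction $\delta(s)\in H^1(\Sigma,\omega_\Sigma\otimes\mathcal H)$. It is linear in $s$, so we may assume that $s$ is general. Its zero divisor $H$ on $\Sigma$ is then transversal to all strata of $\operatorname{Supp}\Delta_Y$ contained in $\Sigma$.

For $k$ sufficiently divisible, fix an isomorphism on $Y$
$$\mathcal H^k\cong M^{k(1-\lambda)}\bigl(k(\Theta-\Sigma)\bigr).$$
Let $\theta$ be the canonical section of $\mathcal O_Y(k(\Theta-\Sigma))$. Lemma 3.1 applies to
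$$\sigma=s^{k(1-\lambda)}\theta|_\Sigma,\qquad \Gamma=(1-\lambda)H+(\Theta-\Sigma)|_\Sigma .$$
Since $\operatorname{Supp}P\subset\operatorname{Supp}\Theta$, the set $\Sigma^\circ$ is open in $\operatorname{Supp}(P+\Sigma)$. Put
$$\mathcal Q=\omega_Y(P+\Sigma)/\omega_Y\ \supset\ \omega_Y(\Sigma)/\omega_Y=\omega_\Sigma .$$

*Claim: the image of $\delta(s)$ in $H^1(\Sigma^\circ,\mathcal Hom_{\mathbb C}(\mathbb W,\mathcal Q))$ is zero.*

Choose local analytic lifts $s_\alpha$ of $s$ to $Y$. The cocycle $s_\beta-s_\alpha$ represents $\delta(s)$. Near $\Sigma^\circ$ write
$$s_\beta=(1+h)s_\alpha,\qquad h\in\mathcal O_Y(-(P\vee\Sigma)).$$
A germ $w\in\mathbb W$ with $w^k\sigma=1$ extends uniquely to a germ $w_\alpha$ of $\mathcal H^{-1}$ on $Y$ satisfying $w_\alpha^ks_\alpha^{k(1-\lambda)}\theta=1$. Extend $w\mapsto w_\alpha$ linearly to $\mathbb W$.

As $h$ vanishes on $\Sigma$, we have $w_\beta=(1+h)^{\lambda-1}w_\alpha$. Moreover,
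$$s_\alpha w_\alpha\in M\otimes\mathcal H^{-1}\subset\omega_Y(P+\Sigma),\qquad h^2\in\mathcal O_Y(-P-\Sigma).$$
Hence, in $\mathcal Q$,
$$s_\beta w_\beta-s_\alpha w_\alpha=\bigl((1+h)^\lambda-1\bigr)s_\alpha w_\alpha=\lambda\,(s_\beta-s_\alpha)\,w.$$
So the image of $\delta(s)$ is the coboundary of the cochain $w\mapsto\lambda^{-1}s_\alpha w_\alpha$. This proves the claim.

Let $\xi\in H^{n-2}(\Sigma,\mathcal H^{-1})$. By Lemma 3.1 it comes from some $\xi'\in H_c^{n-2}(\Sigma^\circ,\mathbb W)$. By the claim, $\delta(s)\cup\xi'$ maps to zero in $H_c^{n-1}(\Sigma^\circ,\mathcal Q)$. Thus $\delta(s)\cup\xi$ maps to zero in $H^{n-1}(Y,\mathcal Q)$.

The trace map $H^{n-1}(\Sigma,\omega_\Sigma)\to H^n(Y,\omega_Y)=\mathbb C$ is a connecting homomorphism, and it factors through $H^{n-1}(Y,\mathcal Q)$. So $\delta(s)$ pairs to zero with every $\xi$. Serre duality on $\Sigma$ gives $\delta(s)=0$. ∎

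## 4. Finiteness of pluricanonical representations

Let $(S,\Delta)$ be a pair with $L=K_S+\Delta$ semiample, and let $f:S\to V$ be the associated contraction. Fix $m_0$ with $m_0L$ Cartier and globally generated. Put
$$R=\bigoplus_{m_0\mid m}R_m,\qquad R_m=H^0(S,mL).$$
We regard elements of $R$ as rational pluricanonical forms. Let $I\subset R$ be the ideal of sections vanishing on $Z(S,\Delta)$. Crepant birational self-maps act on $R$ and preserve $I$.

**Proposition 4.1.** *Assume that the non-klt locus does not dominate $V$. Let $\mathcal G$ be a finitely generated group of crepant birational self-maps. Assume that the sections in $R_{m_0}$ that are $\mathcal G$-invariant modulo $I$ have no common zero on $Z(S,\Delta)$. Then $\mathcal G$ acts on each $R_m$ through a finite group.*

*Proof.* By Schur's theorem, a finitely generated torsion subgroup of $GL_r(\mathbb C)$ is finite. So it suffices to show that each $\gamma\in\mathcal G$ has finite order on $R$.

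For $m$ sufficiently divisible, $I_m$ has no base point outside $f^{-1}f(Z(S,\Delta))$. Hence the $\gamma$-stable space
$$H=\{s\in R_m:\gamma^*s-s\in I\}\supset I_m$$
is basepoint-free. The domain $R$ is finite over $\mathbb C[H]$, so it suffices to show that $\gamma$ has finite order on $H$.

For $m$ large, the sections in $I_m$ vanishing on the non-klt locus form a nonzero $\gamma$-stable space. Choose an eigenvector $t$ in it, with eigenvalue $\vartheta$.

We will integrate over a local field $K$ over which the data are defined. Normalize $|\cdot|$ as the modulus of Haar measure. For $K=\mathbb C$ this is the square of the usual absolute value. Put $\|H\|=\max|s_i|$ for a basis $(s_i)$ of $H$. For $0\ne u\in I_m$ and $\varepsilon>0$, set
$$\Phi_u=|u|\,|t|^\varepsilon\,\|H\|^{1/m-1-\varepsilon}.$$
This is homogeneous of degree $1/m$ in $m$-canonical forms, so it is a measure.

On a suitable log resolution, $\Phi_u$ is locally comparable to $\prod|z_i|^{-c_i}|dz|$, where
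$$c_i=b_i-\operatorname{ord}_{D_i}u-\varepsilon\operatorname{ord}_{D_i}t<1.\tag{4.1}$$
The inequality is clear if $b_i<1$. If $b_i\ge1$, it follows from $\operatorname{ord}_{D_i}u\ge b_i-1$ and $\operatorname{ord}_{D_i}t>0$. Thus $\Phi_u$ has finite mass. Its mass is positive if there is a smooth $K$-point, and is unchanged by birational pull-back.

*Step 1: all eigenvalues of $\gamma^*$ on $H$ are roots of unity.*

Suppose not. Choose a finitely generated field over which all the data are defined, including the eigenvalues, bases of the eigenspaces, the required resolutions and a smooth point. By [Tits, Lemma 4.1], it embeds in a local field $K$ in which some eigenvalue has absolute value different from $1$.

Replacing $\gamma$ by $\gamma^{-1}$ if necessary, the largest absolute value $\Lambda$ of an eigenvalue exceeds $1$. A corresponding eigenvector $u$ lies in $I_m$, because $\gamma$ acts trivially on $H/I_m$.

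We have $(\gamma^r)^*\|H\|\le Cr^d\Lambda^r\|H\|$ for some constants $C,d$. Therefore
$$(\gamma^r)^*\Phi_u\ \ge\ C'r^{-d'}\bigl(\Lambda^{1/m-\varepsilon}|\vartheta|^\varepsilon\bigr)^r\,\Phi_u$$
with $C'>0$. For small $\varepsilon$, the factor on the right tends to infinity. This contradicts invariance of the mass.

*Step 2: there is no unipotent part.*

Replace $\gamma$ by a power, keeping $H$, so that $\nu=\gamma^*-1$ is nilpotent on $H$. Then $\gamma^*t=t$. Suppose that $\nu^e\ne0=\nu^{e+1}$ with $e\ge1$. Choose $s\in H$ with $\nu^es\ne0$, and put
$$u=\nu s\in I_m,\qquad x=\nu^{e-1}s/\nu^es.$$
The rational function $x$ satisfies $\gamma^*x=x+1$. Take $K=\mathbb C$ and $\varepsilon<1/m$.

Choose a small ball $\Omega$ in the smooth locus whose closure avoids $\operatorname{Supp}\Delta$ and the zeros of $t$ and $\nu^es$. Arrange that $x(\Omega)$ has diameter less than $1$. The sets $\gamma^r(\Omega)$ are then pairwise disjoint up to null sets.

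On $\Omega$, for large $r$,
$$|(\gamma^r)^*u|\ge c\,r^{2(e-1)}\|H\|,\qquad (\gamma^r)^*\|H\|\le Cr^{2e}\|H\|.$$
So $\gamma^r(\Omega)$ has $\Phi_u$-mass at least $c'r^{-2+\eta}$, where $\eta=2e(1/m-\varepsilon)>0$. Consequently
$$\Omega_k=\bigcup_{k\le r\le2k}\gamma^r(\Omega)$$
has mass at least $c''k^{-1+\eta}$.

On the other hand, on $\Omega_k$ we have $x\to\infty$ uniformly as $k\to\infty$, and $\arg x=O(1/k)$. Pass to a log resolution on which $x$ is a morphism to $\mathbb P^1$. Cover $x^{-1}(\infty)$ by finitely many polydiscs on which $1/x$ is a nonconstant monomial and $\Phi_u\le C\prod|z_i|^{-c_i}|dz|$.

The comparison measure is finite by (4.1), and it is invariant under rotation of each coordinate. It therefore gives mass $O(1/k)$ to the region where $\arg x=O(1/k)$. So $\Omega_k$ has mass $O(1/k)$, a contradiction. ∎

## 5. From the non-lc scheme to the non-klt scheme

**Proposition 5.1.** *Assume Theorem A in dimensions less than $n$. Let $(X,\Delta)$ be a pair of dimension $n$ with $L$ nef. If $L$ is semiample on $P$, then it is semiample on $N$.*

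*Proof.* By (D), we may assume that $\Delta=B+G$ as described there. We also write $G$ for its support. In this proof, a *centre* is an lc centre $S\subsetneq X$ of $(X,B)$ that is not contained in $G$.

We use standard dlt adjunction. Centres are normal, and components of intersections of lc centres are lc centres. For a centre $S$,
$$L|_S=K_S+\Delta_S,\qquad \Delta_S=B_S+G|_S,$$
where $(S,B_S)$ is dlt and $G\cap S\subset\lfloor B_S\rfloor$. The non-lc locus of $(S,\Delta_S)$ is $G\cap S$. Its non-klt locus is the union of $G\cap S$ and the centres strictly contained in $S$.

Choose a log resolution $\rho_0:Y_0\to X$ that is an isomorphism over the generic points of all centres. Require $\rho_0^{-1}(G)\cup\operatorname{Supp}\Delta_{Y_0}$ to be snc, and let $P_0$ be the divisor $P$ on $Y_0$.

The birational transform $S_0$ of a centre $S$ is a log resolution of $(S,\Delta_S)$, and its divisor $P$ is $P_0|_{S_0}$. So $L|_S$ is semiample by the induction hypothesis. Let $f_S:S\to V_S$ be the associated contraction, and put $R_m(S)=H^0(S,mL)$. For centres $T\subset S$, the map $f_T$ is the Stein factorization of $f_S|_T$.

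All degrees $m$ below are positive multiples of one sufficiently divisible even integer $m_0$.

**Step 1. Dominated and free centres.**

*Claim: let $T\subset S$ be centres and $x\in T$. If the fibre of $f_S$ through $x$ meets $G$, then so does the fibre of $f_T$ through $x$.*

We use induction on $\dim S$. Let $C$ be the fibre of $f_S$. Its intersection with the non-klt locus is connected by (C). This intersection is the union of $G\cap C$ and finitely many fibres $C_j$ of maps $f_{T_j}$, where each $T_j$ is a centre of codimension one in $S$.

Suppose that $C_i$ meets $G$, and that a different $C_j$ meets $C_i$ at a point $y\notin G$. Then $y$ lies on a centre $T'\subset T_i\cap T_j$. By induction applied to $T_i$, the fibre of $f_{T'}$ through $y$ meets $G$. This fibre lies in $C_j$, so $C_j$ meets $G$.

By connectedness, every $C_j$ meets $G$. This proves the claim when $T$ has codimension one in $S$. Every smaller centre lies in a centre of codimension one, so induction finishes the proof of the claim.

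Call a centre $S$ *dominated* if $f_S(G\cap S)=V_S$, and *free* otherwise. For centres $T\subset S$, the claim gives
$$T\text{ is dominated}\iff f_S(T)\subset f_S(G\cap S).\tag{5.1}$$
In particular, a centre contained in a dominated centre is dominated.

Let $W$ be the union of $G$ and all dominated centres. It contains no free centre, and for every centre $S$,
$$f_S(W\cap S)=f_S(G\cap S).\tag{5.2}$$

Blow up $Y_0$ over $W$ to obtain a log resolution $\rho:Y\to X$ such that $\rho^{-1}(W)$ is a divisor and $\rho^{-1}(W)\cup\operatorname{Supp}\Delta_Y$ is snc. Write
$$N=Q+\Sigma,$$
where $Q$ is the part of $N$ lying over $W$. Then $P\le Q$ and $\rho(Q)=W$. The components of $\Sigma$ have $b_i=1$, and its strata are exactly the birational transforms $\widetilde S$ of the free centres. By Lemma 2.1(2), $Q$ descends.

**Step 2. $L$ is semiample on $Q$.**

Let $a\in H^0(Z(X,\Delta),mL)$, and let $T$ be a dominated centre. Lemma 2.1(1) gives $s_T\in R_m(T)$ agreeing with $a$ on $P_0|_{T_0}$.

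A section in $R_m(T)$ is determined by its values on $G\cap T$. Hence $s_T|_{T'}=s_{T'}$ whenever $T'\subset T$. By (G), $a$ and the $s_T$ glue to a section on
$$C_0=P_0\ \cup\ \rho_0^{-1}(G)_{\rm red}\ \cup\bigcup_{T\text{ dominated}}T_0 .$$
These sections generate $mL$ on $C_0$, since every fibre of each such $f_T$ meets $G$.

Put $\Sigma'=Q-P\le\lfloor\Theta\rfloor$. The divisor $P\vee\Sigma'$ is the sum of $P$ and the components of $Q$ with $b_i=1$. Each of the latter maps into $\rho_0^{-1}(G)$ or onto some $T_0$ with $T$ dominated. By (2.1), $P$ maps scheme-theoretically into $P_0$.

Thus $P\vee\Sigma'$ maps into $C_0$, so $mL$ is globally generated on it. Proposition 3.2, with $\lambda=1/m$, now shows that
$$H^0(Q,mL(E))=H^0(Z_Q,mL)$$
has no base point on $G$.

On a dominated centre $T$, these sections are pulled back from $V_T=f_T(G\cap T)$. So they have no base point on $T$ either. Hence $mL$ is globally generated on $Z_Q$ and on $Q$.

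**Step 3. Admissible maps.**

Let $S$ be free. Then $\widetilde S\to S$ is a log resolution, and its divisor $N$ is
$$N_S=Q|_{\widetilde S}+\Sigma_S,$$
where $\Sigma_S$ is the sum of the transforms of the free centres of codimension one in $S$. By (5.1), (5.2), Lemma 2.1(2) and Serre vanishing, the map
$$R_m(S)\to H^0(Q|_{\widetilde S},mL)\tag{5.3}$$
is surjective. Its kernel is
$$\{s:\ \operatorname{ord}_Fs>b_F-1\text{ for all }F\text{ over }S\text{ with }b_F>1\}.\tag{5.4}$$

To see this, note that by (2.1) the condition in (5.4) can be checked on $\widetilde S$. It forces $s$ to vanish on $G\cap S$. By (5.2), $s$ then also vanishes on the components of $Q|_{\widetilde S}$ with $b_i=1$.

In particular, crepant birational maps between free centres preserve the kernel of (5.3). They also identify the varieties $V_S$ and their subsets $f_S(G\cap S)$.

Say that $s\in R_m(S)$ *matches* $a\in H^0(Q,mL)$ if they agree on $Q|_{\widetilde S}$. A crepant birational map $\varphi:S\dashrightarrow S'$ of free centres is *admissible* if $\varphi^*s'$ matches $a$ whenever $s'$ does. By (5.3) and (5.4), it suffices to check this for one $s'$ for each $a$. Hence admissible maps are closed under composition and inversion.

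Let $\varphi:S\dashrightarrow S'$ be admissible. Let $T\subset S$ be a free centre that is minimal among the centres in $S$ with image $f_S(T)$. Apply (S) over $V_S\setminus f_S(G\cap S)$. We obtain a centre $T'\subset S'$, which is free by (5.1), and a map $\psi:T\dashrightarrow T'$ satisfying (2.2).

The map $\psi$ is crepant, since (2.2) identifies basepoint-free systems of log pluricanonical forms on $T$ and $T'$. It is also admissible. Indeed, if $s'\in R_m(S')$ matches $a$, then so do $s'|_{T'}$ and $\psi^*(s'|_{T'})=(\varphi^*s')|_T$.

Call a centre $T\subsetneq S$ *horizontal* if it dominates $V_S$. Choose a finite set $\Psi$ of admissible maps, closed under inversion, with two properties.

* **(a)** If a free centre $S$ has a horizontal centre, fix a minimal one, $T$. Then $\Psi$ contains a map from $T$ to each minimal horizontal centre of $S$, and self-maps of $T$ generating the Galois group of $V_T/V_S$. All these maps satisfy (2.2) for $\varphi=\mathrm{id}_S$.
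* **(b)** For each $\varphi:S\dashrightarrow S'$ in $\Psi$, and each free $T\subsetneq S$ that is minimal over its image, $\Psi$ contains a map $\psi:T\dashrightarrow T'$ satisfying (2.2).

A finite set exists because the maps required by (b) have smaller dimension than $\varphi$.

**Step 4. Adding the free centres.**

A *$d$-system* of degree $m$ consists of a section $a\in H^0(Q,mL)$ and sections $s_S\in R_m(S)$ for all free centres of dimension at most $d$, such that:

* each $s_S$ matches $a$;
* $s_S|_T=s_T$ for $T\subset S$;
* $\varphi^*s_{S'}=s_S$ for every $\varphi:S\dashrightarrow S'$ in $\Psi$.

We prove by induction on $d$ that the $d$-systems have no common zero on $Q$ or on any free centre of dimension at most $d$. Powers of systems are systems, so one sufficiently divisible degree then suffices. The case $d=-1$ is Step 2.

Let $\mathbf s$ be a $(d-1)$-system, and let $S$ be free of dimension $d$. By (G), $\mathbf s$ defines a section of $mL$ on $N_S$. Call $s\in R_m(S)$ an *extension* of $\mathbf s$ if it restricts to this section. Equivalently, $s$ matches $a$ and restricts to $s_T$ on every free $T\subsetneq S$.

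*(i) Extensions exist.* Let $g:\widetilde S\to V_S$ be the induced map. In the exact sequence
$$\mathcal O_{V_S}\to g_*\mathcal O_{N_S}(E)\to R^1g_*\mathcal O_{\widetilde S}(E-N_S),$$
the last sheaf is torsion-free by Lemma 2.1(2). By Serre vanishing, it therefore suffices to extend over the generic point of $V_S$.

If $S$ has no horizontal centre, then $g(N_S)\neq V_S$ and there is nothing to prove. Otherwise, take $T$ as in (a). Galois invariance shows that $s_T$ is the pull-back of a rational section on $V_S$. By (a), this section agrees with $\mathbf s$ on every minimal horizontal centre.

Every horizontal centre $T''$ contains a minimal one, which dominates $V_{T''}$. So the section agrees with $\mathbf s$ on $T''$ as well. This proves (i).

*(ii) As $\mathbf s$ and its extension vary, the extensions have no common zero on $S$.* Over $g(N_S)$, this follows from the induction hypothesis. Elsewhere, use the extensions of the zero system in large degree.

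*(iii) If $\varphi:S\dashrightarrow S'$ is in $\Psi$ and $s'\in R_m(S')$ extends $\mathbf s$, then so does $\varphi^*s'$.* It matches $a$ by admissibility. Let $s\in R_m(S)$ be any extension, and let $T\subsetneq S$ be free.

Choose $T_1\subset T$ minimal with $f_S(T_1)=f_S(T)$, and take $\psi:T_1\dashrightarrow T_1'$ from (b). Then
$$(\varphi^*s')|_{T_1}=\psi^*s_{T_1'}=s_{T_1}=s|_{T_1}.$$
Since $\varphi^*s'-s$ is pulled back from $V_S$, it vanishes on all of $T$. This proves (iii).

*(iv) Symmetrization.* Choose an extension $s_S$ on each free centre $S$ of dimension $d$. Let $O_S$ be the set of all $\varphi^*s_{S'}$, where $\varphi:S\dashrightarrow S'$ is the identity or a composite of elements of $\Psi$. By (iii), it consists of extensions of $\mathbf s$.

The set $O_S$ is finite. If $S$ has a horizontal centre, the extension is unique. Otherwise, the non-klt locus of $(S,\Delta_S)$ does not dominate $V_S$. The composites from $S$ to itself form a finitely generated group, since they are given by loops in a finite graph.

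By admissibility and (5.4), sections matching some $a$ are invariant under this group modulo the ideal of $Z(S,\Delta_S)$. They have no common zero on $G\cap S$, by Step 2 and (5.3). So Proposition 4.1 applies and $O_S$ is finite.

Let $\ell$ be a common multiple of the numbers $|O_S|$. List each element of $O_S$ exactly $\ell/|O_S|$ times, and let $e_{k,S}$ be the $k$-th elementary symmetric function of this list.

Maps in $\Psi$ induce bijections between the sets $O_S$. Therefore, for $1\le k\le\ell$, the sections $\binom{\ell}{k}^{-1}e_{k,S}$ together with $\mathbf s^k$ form a $d$-system. If $s_S(x)\ne0$, then $e_{k,S}(x)\ne0$ for some $k$. With (ii), this completes the induction.

By (G), the $(n-1)$-systems glue to sections on $Q+\Sigma=N$, and these have no common zero. ∎

## 6. Non-vanishing

Assume $(\mathrm{NV}_n)$. It has three known consequences in dimension at most $n$.

* An lc pair with pseudo-effective log canonical divisor has nonnegative Kodaira dimension [Has18].
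* Minimal models exist, also in the relative setting [Bir11].
* Every $\mathbb Q$-factorial lc generalized $\mathbb Q$-pair has a terminating MMP. If the pair is not pseudo-effective, one can run a terminating MMP with scaling of any nef divisor whose addition makes the adjoint divisor nef [LT, Theorems 1.1 and 1.2, Corollary 1.3].

**Proposition 6.1.** *Let $(X,\Delta)$ be a pair of dimension $n$. If $L$ is nef on $X$ and semiample on $Z(X,\Delta)$, then $\kappa(L)\ge0$.*

*Proof.* By (D), assume that $\Delta=B+G$. If $K_X+B$ is pseudo-effective, then $\kappa(L)\ge\kappa(K_X+B)\ge0$. Assume that it is not.

Choose $r$ with $rL$ Cartier, and an integer $t>2nr$. Run a terminating MMP for the generalized pair with boundary $B$ and nef part $tL$. By the bound on lengths of extremal rays, every step is $L$-trivial. So this is also a $(K_X+B)$-MMP, and $L$ stays nef. There are two cases.

1. It ends with an $L$-trivial Mori fibre space $h:X'\to T$. Put $A'=L'$, where primes denote push-forwards.
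2. It ends with a model on which $K+B+tL$ is nef. Continue with a terminating $(K+B)$-MMP with scaling of $tL$. This gives a Mori fibre space $h:X'\to T$ and a rational $\tau>0$ such that $A'=K_{X'}+B'+\tau L'$ is nef and $h$-trivial. The map $X\dashrightarrow X'$ is $(K_X+B+\tau L)$-nonpositive.

In both cases $(X',B')$ is dlt, and $A'\sim_{\mathbb Q}h^*A_T$ for a $\mathbb Q$-Cartier divisor $A_T$. On a curve contracted by $h$, the divisor $L'$ is nonnegative and $K_{X'}+B'$ is negative. So $G'$ is positive on that curve, and some component $S'$ of $G'$ dominates $T$.

The variety $S'$ is normal. Its birational transform $S\subset X$ lies in the non-lc locus, so $L|_S$ is semiample.

We claim that $\kappa(A'|_{S'})\ge0$. In case 1, the divisors $L|_S$ and $L'|_{S'}$ agree on a common resolution, so this is clear.

In case 2, apply generalized adjunction [BZ, §4]. It expresses $A'|_{S'}$ as the adjoint divisor of an lc generalized pair whose nef part is the pull-back of $\tau L|_S$. This nef part is semiample. Replacing it by a general effective $\mathbb Q$-linearly equivalent divisor gives an ordinary lc pair $(S',\Gamma)$ with
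$$K_{S'}+\Gamma\sim_{\mathbb Q}A'|_{S'}.$$
This divisor is nef, so non-vanishing for lc pairs proves the claim.

Iitaka dimension is invariant under surjective pull-back between normal projective varieties. Hence
$$\kappa(A')=\kappa(A_T)=\kappa(A'|_{S'})\ge0.$$
In case 1 this gives $\kappa(L)\ge0$. In case 2 it gives $\kappa(K_X+B+\tau L)\ge0$, and we conclude from
$$(1+\tau)L=(K_X+B+\tau L)+G.\qquad\blacksquare$$

## 7. Proofs of the main results

### Proof of Theorem A

Only sufficiency needs proof. We use induction on $n=\dim X$, the case $n=0$ being trivial.

By Proposition 6.1, $L\sim_{\mathbb Q}D\ge0$. We may assume that $D\ne0$. Fix a log resolution on which $\operatorname{Supp}\Delta_Y\cup\operatorname{Supp}\rho^*D$ is snc.

For rational $c\ge0$, let $P_c,N_c,E_c$ be the divisors of Section 2 for the pair $(X,\Delta+cD)$. Its log canonical divisor is $\mathbb Q$-linearly equivalent to $(1+c)L$.

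The function $c\mapsto P_c$ is a nondecreasing, left-continuous step function. Its jumps form a discrete set of rational numbers. Put $P_c^+=P_{c+\varepsilon}$ for $0<\varepsilon\ll1$. Then
$$P_c\le P_c^+\le N_c,\qquad E_{c+\varepsilon}=E_c.$$

By hypothesis, $L$ is semiample on $P_0$. If it is semiample on $P_c$, then Proposition 5.1 shows that it is semiample on $N_c$, and hence on $P_c^+$. So $L$ is semiample on every $P_c$.

Choose $c_0$ with $\operatorname{Supp}\rho^*D\subset\operatorname{Supp}P_{c_0}$. Then choose an integer $m>1+c_0$ such that $mL$ is Cartier, $mL\sim mD$, and $mL$ is globally generated on $P_{c_0}$. We keep this $m$ fixed.

Suppose that $c_0\le c<m-1$ and that $mL$ is globally generated on $P_c$. Put $\Sigma=P_c^+-P_c$. It is reduced and supported in $\rho^*D$, so $P_c\vee\Sigma=P_c$.

Apply Proposition 3.2 to $(X,\Delta+cD)$ with $M=mL$ and $\lambda=(1+c)/m$. Every section of $mL$ on $P_c$ lifts to
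$$H^0(P_c^+,mL(E_c))=H^0(P_c^+,mL),$$
where the equality holds because $P_{c+\varepsilon}$ descends. Since $P_c$ and $P_c^+$ have the same support, $mL$ is globally generated on $P_c^+$.

After finitely many steps, $mL$ is globally generated on $P_{m-1}$. Now
$$mL\sim_{\mathbb Q}K_X+\Delta+(m-1)D,$$
so Lemma 2.1(1) lifts every section of $mL$ on $P_{m-1}$ to $X$. Hence $|mL|$ has no base point on $\operatorname{Supp}D$. It contains $mD$, so it is basepoint-free. ∎

### Proof of Corollary B

Ampleness on a projective scheme depends only on its reduction, and every line bundle on a finite scheme is ample. So $L$ is ample on $Z(X,\Delta)$, and Theorem A applies. ∎

### Proof of Corollary C

Take $\Delta=B+\varepsilon D$ with $\varepsilon>0$ small and rational. On a log resolution, $P$ is the reduced sum of the components that have coefficient $1$ in $B_Y$ and occur in $\rho^*D$. Hence $Z(X,\Delta)$ is the reduced scheme $W$. Since $K_X+\Delta\sim_{\mathbb Q}\varepsilon D$, Theorem A applies. ∎

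### Sharpness

Let $C$ be an elliptic curve.

*The scheme structure is needed.* Let $X$ be the ruled surface defined by the nonsplit extension of $\mathcal O_C$ by $\mathcal O_C$, and let $T$ be its section with trivial normal bundle. Then $K_X\sim-2T$ and $\kappa(T)=0$; see [EM, Lemma 3.2]. For $\Delta=3T$, the divisor $K_X+\Delta\sim T$ is nef and is trivial on the reduced non-lc locus. It is not semiample. Here $Z(X,\Delta)=2T$.

*A curve of non-lc points can destroy abundance.* Let $\mathcal N$ be a non-torsion line bundle of degree zero on $C$. In $\mathbb P_C(\mathcal O_C^{\oplus3}\oplus\mathcal N)$, let $X$ be defined by a smooth plane quartic equation in the three coordinates coming from $\mathcal O_C^{\oplus3}$.

Then $X$ is a normal Gorenstein threefold, singular only along the curve of vertices of its fibres. By adjunction, $\omega_X$ is the pull-back of $\mathcal N$. So $K_X$ is nef, but no positive multiple has a nonzero section.
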